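\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\title{SUSY, Inflation and the Axion Scale\\ from the Spectral Tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\phi$NMSSM uses two singlets to solve the $\mu$ and strong CP problems and to drive hybrid inflation, but its known solution predicts $n_s=1$ and is excluded. We show that the same Lagrangian, with the same no-scale boundary condition on the inflaton mass, has a second solution with the observed red spectrum. The tilt is a one-loop effect, and it determines the axion decay constant in terms of the trilinear soft term, $f_a=1.2\times10^{11}\,{\rm GeV}\,(A_k/{\rm TeV})^{1/2}$. We also show that the waterfall breaks a $Z_2$ symmetry, and that the QCD quark condensate biases this transition enough to prevent a domain wall network if $A_k$ is below about 2~TeV. No fields or operators are added. Where both results apply, the axion mass is about $35$--$85\,\mu$eV.
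\end{abstract}

\section{A Tale of Two Numbers}

The spectral index $n_s$ of the primordial density perturbation is one of the best measured numbers in cosmology. Planck finds $n_s=0.9649\pm0.0042$~\cite{planck}, and adding ACT and DESI data gives $0.9743\pm0.0034$~\cite{act}. The axion decay constant $f_a$ is one of the worst known numbers in particle physics. A model in which the Peccei-Quinn (PQ) fields also drive inflation has a chance of relating the two.

The $\phi$NMSSM of Bastero-Gil and King~\cite{bgk} is a particularly economical model of this kind. King and Rayner~\cite{kr} presented it as an answer to ten challenges facing a supersymmetric theory of inflation. Its sharpest prediction was $n_s=1$ to one part in $10^{12}$, with $f_a\sim10^{13}$~GeV, and this is now ruled out by more than seven standard deviations. The repairs that we know of take the perturbation from some other field~\cite{bgdk,dl}. In ref.~\cite{bgdk} this requires Higgs soft masses of an MeV or less, and the tilt is set by a free parameter.

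Other ways of uniting inflation with the axion have their own costs. Supersymmetric F-term inflation in the PQ sector needs $f_a\sim10^{15}$~GeV and late entropy production~\cite{kkn}. Other models use a separate inflaton sector~\cite{ls}, a second axion~\cite{nty} or a non-minimal coupling to gravity~\cite{smash}. A recent survey~\cite{verner} stresses the general difficulty of combining a low inflation scale with a radiatively stable curvature $\eta\sim-10^{-2}$.

Here we show that the $\phi$NMSSM needs no additions. When the soft mass of the waterfall field is much smaller than the trilinear term $A_k$, we find
\begin{equation}
 1-n_s=\frac{2L}{9\pi^2}\,\frac{A_k^2M_P^2}{f_a^4},
 \label{eq:main}
\end{equation}
where $M_P=2.435\times10^{18}$~GeV is the reduced Planck mass and $L\simeq48$ is a calculable logarithm. For TeV soft terms the measured tilt then places $f_a$ in the range where axions can be the dark matter, although the dark matter density has not been used as an input.

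The paper is arranged as follows. In section~\ref{sec:why} we examine two problems of the original solution, and locate the only region where the first can be solved. Section~\ref{sec:challenges} lists what a replacement must achieve, and sections~\ref{sec:tilt}--\ref{sec:dm} work through the list. Section~\ref{sec:conc} concludes and states what remains open.

\section{Why go beyond the original solution?} \label{sec:why}

\subsection{Beyond scale invariance} \label{sec:bound}

The superpotential and the soft terms involving the singlets $\phi$ and $N$ are
\begin{align}
 W&=\lambda NH_uH_d-k\phi N^2,\\
 V_{\rm soft}&=m_\phi^2|\phi|^2+m_N^2|N|^2
 -\left(kA_k\phi N^2+\lambda A_\lambda NH_uH_d+{\rm h.c.}\right),
\end{align}
with real parameters and $k,A_k>0$. We keep the two assumptions of refs.~\cite{bgk,kr}. A constant $V_0$ cancels the vacuum energy today, and $m_\phi^2$ vanishes at $\Lambda=M_P$, as in no-scale supergravity. The singlet potential is
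\begin{equation}
 V=V_0+k^2|N|^4+\left(m_N^2+4k^2|\phi|^2\right)|N|^2+m_\phi^2|\phi|^2
 -\left(kA_k\phi N^2+{\rm h.c.}\right).
\end{equation}
Writing $\Delta^2=1-4m_N^2/A_k^2$ and neglecting $m_\phi$, its minimum has
\begin{equation}
 \langle\phi\rangle=\frac{A_k}{4k},\qquad
 \langle N\rangle=\frac{A_k\Delta}{2\sqrt2\,k},\qquad
 V_0=\frac{A_k^4\Delta^4}{64k^2},
\end{equation}
and $\mu=\lambda\langle N\rangle$. The PQ charges of $N$, $\phi$ and $H_uH_d$ are $1$, $-2$ and $-1$. A rotation by $\alpha$ shifts the QCD angle $\theta$ by $3\alpha$, since there are three families. The axion decay constant and the Hubble rate during inflation are therefore
\begin{equation}
 f_a=\frac{\sqrt2}{3}\sqrt{\langle N\rangle^2+4\langle\phi\rangle^2}
 =\frac{A_k\sqrt{2+\Delta^2}}{6k},\qquad
 H=\frac{V_0^{1/2}}{\sqrt3M_P}\le\frac{A_kf_a}{4M_P},
 \label{eq:faH}
\end{equation}
with equality for $\Delta=1$.

During inflation we use the PQ symmetry to set $\phi=\sigma/\sqrt2$ with $\sigma>0$, and we write $N=(\chi+i\chi_I)/\sqrt2$. Along the valley $N=0$, the scalars $\chi$ and $\chi_I$ and their fermionic partner have squared masses $m_-^2$, $m_+^2$ and $m_F^2$, where
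\begin{equation}
 m_\pm^2=m_N^2+2k^2\sigma^2\pm g\sigma,\qquad m_F^2=2k^2\sigma^2,\qquad
 g\equiv\sqrt2\,kA_k .
 \label{eq:masses}
\end{equation}
Since $m_+^4+m_-^4-2m_F^4=2m_N^4+4k^2\sigma^2(A_k^2+2m_N^2)$, the Coleman-Weinberg potential~\cite{cw} gives, to leading logarithm,
\begin{equation}
 m_\phi^2=-\frac{k^2L}{4\pi^2}\left(A_k^2+2m_N^2\right).
 \label{eq:mphi}
\end{equation}
Here $L$ is the logarithm of the ratio of $\Lambda$ to the masses in the loop. For $m_N^2>0$ the inflaton rolls away from the origin until $m_-^2$ vanishes at $\sigma=\sigma_c$. This is inverted hybrid inflation~\cite{lythstewart,hilltop}.

In slow roll $\sigma\propto e^{sHt}$ with $s=|m_\phi^2|/3H^2$, and the slow-roll parameter $\epsilon$ is negligible. If the pivot scale leaves the horizon at $\sigma_*$, a number $\mathcal N$ of e-folds before the end, then
\begin{equation}
 n_s=1-2s,\qquad
 \mathcal P_\zeta^{1/2}=\frac{H}{2\pi s\sigma_*},\qquad
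 \sigma_c=\sigma_*e^{s\mathcal N},
 \label{eq:slow}
\end{equation}
where $\mathcal P_\zeta=2.1\times10^{-9}$ is measured~\cite{planck}. The original solution has $m_N\sim A_k$ and hence $\sigma_*\sim f_a$. Eqs.(\ref{eq:faH},\ref{eq:slow}) then give $1-n_s\sim A_k/(4\pi\mathcal P_\zeta^{1/2}M_P)\sim10^{-12}$, whatever the value of $k$.

The same equations tell us where to look. Suppose that $0.96\le n_s\le0.98$, $\mathcal N\le60$ and $L\ge30$. Eq.(\ref{eq:mphi}) implies $1-n_s\ge g^2L/12\pi^2H^2$, so that $g\le0.4H$. Eq.(\ref{eq:slow}) implies $\sigma_c\le6.4\times10^5H$. Finally $m_-^2(\sigma_c)=0$ implies $m_N^2\le g\sigma_c$. Combining these with eq.(\ref{eq:faH}),
\begin{equation}
 m_N<510\,H,\qquad \frac{m_N}{A_k}<130\,\frac{f_a}{M_P}.
 \label{eq:necessary}
\end{equation}
For any $f_a$ well below the GUT scale, a red spectrum from this valley therefore requires $m_N\ll A_k$. Notice that a small $m_N$ does not lower $V_0$, since the depth of the vacuum comes from the trilinear term.

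\subsection{Beyond the symmetric waterfall} \label{sec:z2}

The model was designed to avoid the $Z_3$ domain walls of the NMSSM. However $\phi$ has PQ charge $-2$, so a non-zero inflaton leaves the rotation $\alpha=\pi$ unbroken. This $Z_2$ reverses the sign of $N$, and it is broken by the waterfall at the {\it end} of inflation.

Without a bias, the sign of $N$ is chosen independently in each correlation volume. The two signs give values of $\theta$ that differ by $\pi$ modulo $2\pi$. The transition then leaves a network of walls~\cite{kibble} in place of the single misalignment angle that the axion cosmology assumes. A linear term in $N$ would help, as in refs.~\cite{mutated,braglia}, but the PQ symmetry forbids us to put one in the Lagrangian.

\section{A Supersymmetric Inflationary Model with a Red Spectrum}

\subsection{Challenges for a new solution} \label{sec:challenges}

The solutions to the $\mu$ and strong CP problems depend only on the vacuum, and survive when $m_N\ll A_k$. Four further points must be established.
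\begin{enumerate}
 \item {\bf Tilt and amplitude} - both must agree with observation, with the inflaton itself supplying the perturbation.
 \item {\bf Radiative stability} - loops of the waterfall field severely restrict low-scale hybrid inflation~\cite{lyth}. We allow no cancellation between tree and loop terms.
 \item {\bf Domain walls} - the waterfall must select one sign of $N$ without explicit breaking of the PQ symmetry.
 \item {\bf Cold dark matter} - the axion density and its isocurvature perturbation must be acceptable.
\end{enumerate}

\subsection{The one-loop potential and the axion scale} \label{sec:tilt}

For $m_N\ll A_k$ we have $\Delta=1$, and
\begin{equation}
 f_a=\frac{A_k}{2\sqrt3\,k},\qquad H=\frac{A_kf_a}{4M_P},\qquad
 g=\frac{A_k^2}{\sqrt6\,f_a},\qquad \sigma_c=\frac{m_N^2}{g}.
 \label{eq:dictionary}
\end{equation}
For $\sigma\le\sigma_c$ the terms $2k^2\sigma^2$ in eq.(\ref{eq:masses}) are suppressed by $m_N^2/A_k^2$, which will turn out to be about $10^{-11}$. Thus $m_\pm^2=m_N^2(1\pm z)$ with $z=\sigma/\sigma_c$. Taking the renormalization scale to be $\Lambda$, where the tree-level inflaton mass vanishes, the whole inflaton potential is
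\begin{equation}
 V=V_0+\frac1{64\pi^2}\sum_\pm m_\pm^4\left[\ln\frac{m_\pm^2}{\Lambda^2}-\frac32\right].
\end{equation}
The large logarithm needs no resummation, because $k^2L\sim10^{-16}$. With $L=\ln(\Lambda/m_N)$, differentiation gives
\begin{align}
 V'&=-\frac{g^2\sigma}{8\pi^2}\left[L+w(z)\right],\qquad
 V''=-\frac{g^2}{8\pi^2}\left[L-\tfrac14\ln(1-z^2)\right],\label{eq:derivs}\\
 w(z)&=\frac12-\frac{(1+z)\ln(1+z)-(1-z)\ln(1-z)}{4z}.
\end{align}
The series $w=z^2/12+z^4/40+\dots$ has positive coefficients, so that $0\le w\le w(1)<0.16$. At horizon exit we will have $z_*\simeq0.64$. Both corrections to $L$ in eq.(\ref{eq:derivs}) are then below $0.4\%$, and eq.(\ref{eq:slow}) applies with
\begin{equation}
 1-n_s=2s=\frac{L}{12\pi^2}\,\frac{g^2}{H^2}.
 \label{eq:gH}
\end{equation}
Eq.(\ref{eq:dictionary}) gives $g^2/H^2=8A_k^2M_P^2/3f_a^4$, and we arrive at eq.(\ref{eq:main}). Solving for the decay constant,
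\begin{equation}
 f_a=1.21\times10^{11}\,{\rm GeV}
 \left(\frac{A_k}{\rm TeV}\right)^{1/2}
 \left(\frac{0.03}{1-n_s}\right)^{1/4}\left(\frac L{48}\right)^{1/4}.
 \label{eq:fa}
\end{equation}
The standard relation $m_a=5.70\,\mu{\rm eV}\,(10^{12}\,{\rm GeV}/f_a)$~\cite{axionmass} turns this into
\begin{equation}
 m_a=47\,\mu{\rm eV}\left(\frac{\rm TeV}{A_k}\right)^{1/2}.
 \label{eq:ma}
\end{equation}
Here and below we take $n_s=0.970$. Using either of the two measured central values changes eq.(\ref{eq:ma}) by $4\%$, and lowering $\Lambda$ to $10^{16}$~GeV changes it by $3\%$.

The amplitude fixes the remaining singlet parameter,
\begin{equation}
 m_N^2=g\sigma_c=\frac{gH\,e^{s\mathcal N}}{2\pi s\,\mathcal P_\zeta^{1/2}}.
 \label{eq:mN}
\end{equation}
To find $\mathcal N$ we adopt the estimate $\Gamma\sim k^2A_k/4\pi$ of ref.~\cite{bgk} for the singlet width, which gives a reheat temperature of order 20~GeV. For matter-like expansion before reheating, the usual matching~\cite{planck} gives
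\begin{equation}
 \mathcal N\simeq61+\ln\frac{V_0^{1/4}}{M_P}+\frac1{12}\ln\frac{\rho_{RH}}{V_0}\simeq30,
\end{equation}
and radiation-like expansion would give 35. We use $\mathcal N=30$. The other choice raises $m_N$ by $4\%$ and leaves $f_a$ essentially unchanged. The solution is collected in table~\ref{tab:values}, and its value of $m_N$ confirms that $L=48$.

\begin{table}[h]
\begin{center}
\begin{tabular}{lll}
\hline
Quantity & Value for $A_k=1$ TeV & Scaling\\
\hline
$k$ & $2.4\times10^{-9}$ & $A_k^{1/2}$\\
$V_0^{1/4}$ & $7.2\times10^6$ GeV & $A_k^{3/4}$\\
$H$ & $12.4$ keV & $A_k^{3/2}$\\
$g$ & $0.272\,H$ & $A_k^{3/2}$\\
$\sigma_*$, $\sigma_c$ & $2.3\times10^5H$, $3.6\times10^5H$ & $A_k^{3/2}$\\
$m_N$ & $314\,H=3.9$ MeV & $A_k^{3/2}$\\
\hline
\end{tabular}
\end{center}
\caption{The new solution for $n_s=0.970$ and $\mathcal N=30$. The scalings ignore the slow variation of $L$ and $\mathcal N$.}
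\label{tab:values}
\end{table}

Differentiating $n_s=1+2V''/3H^2$ with $dz/d(Ht)=sz$ gives the running, and the tensor ratio follows from $H$:
\begin{equation}
 \alpha_s=-\frac{s^2}{L}\,\frac{z_*^2}{1-z_*^2}\simeq-3\times10^{-6},\qquad
 r=\frac{2H^2}{\pi^2M_P^2\mathcal P_\zeta}\sim10^{-39}.
\end{equation}
Both are consistent with the data~\cite{planck,act}. The use of loops to shape the inflaton mass recalls the running-mass model~\cite{running}, but here the running is negligible. Notice also that the inflaton may start near the symmetric point $\phi=0$, whereas the original solution had to start near $10^{13}$~GeV.

We now turn to radiative stability. The inflaton mass is itself the loop correction, so nothing has been cancelled against it. The hierarchy $m_N/A_k\simeq4\times10^{-6}$ is an input, but it is stable because $N$ couples only through $k$ and $\lambda$. The singlet loop contributes $|\delta m_N^2|\sim g^2L/4\pi^2\sim0.1H^2$. Since $\lambda=2g\mu/A_k^2$, a Higgs sector with soft masses of order $\tilde m$ contributes
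\begin{equation}
 |\delta m_N^2|\sim\frac{\lambda^2\tilde m^2}{4\pi^2}\ln\frac{\Lambda}{\tilde m}
 \sim0.3\,H^2\left(\frac{\mu\tilde m}{A_k^2}\right)^2 .
\end{equation}
For comparable soft terms these are far below $m_N^2\simeq10^5H^2$. Higher loops along the valley are controlled by $g^2/m_-^2$, which stays below $10^{-3}$ until the waterfall begins.

The demand on supergravity is also much weaker than before. A tree-level term $m_\phi^2(\Lambda)=bH^2$ replaces $1-n_s$ by $1-n_s+2b/3$ in eq.(\ref{eq:fa}). This changes $f_a$ by less than $7\%$ for $|b|\le10^{-2}$, which is the usual accuracy needed to solve the $\eta$ problem. The original solution required $|b|$ to be $10^{-12}$ or less.

\subsection{QCD and the waterfall} \label{sec:walls}

Since $H$ is four orders of magnitude below the QCD scale, the quarks are confined during inflation. It is well known that a quark condensate gives a Higgs field a tadpole~\cite{witten}, and that QCD lifts anomalous discrete symmetries~\cite{ptww}. Confinement during inflation has also been used to relax the axion~\cite{dvali}. We will show that here it supplies the missing linear term in $N$.

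During inflation $\mu=B\mu=0$. The neutral Higgs fields have the potential
\begin{equation}
 V_H=m_u^2|h_u|^2+m_d^2|h_d|^2+\lambda_h|h_u|^4
 -\frac{g_Z^2}{4}|h_u|^2|h_d|^2+\frac{g_Z^2}{8}|h_d|^4,
\end{equation}
where $g_Z^2$ is the sum of the squared electroweak couplings and $\lambda_h\ge g_Z^2/8$ includes the top-stop loop. We assume $m_u^2<0<m_u^2+m_d^2$, and that squarks and sleptons remain at the origin.\footnote{In today's vacuum the second inequality reads $m_A^2>2\mu^2$, where $m_A$ is the pseudoscalar Higgs mass.} Then $h_u=v_u$ and $h_d=0$, with
\begin{equation}
 v_u^2=-\frac{m_u^2}{2\lambda_h},\qquad
 m_D^2\equiv m_d^2-\frac{g_Z^2}{4}v_u^2\ge m_u^2+m_d^2>0,
\end{equation}
where $m_D$ is the mass of $h_d$. The $d$, $s$ and $b$ quarks are all massless. They form a condensate $\langle\bar d_{Rj}d_{Li}\rangle=-\frac12\Sigma U_{ij}$ with $U$ unitary.

The Yukawa matrix $y$ and the $A_\lambda$ term both give $h_d$ a source,\footnote{The corresponding term in $|F_N|^2$ is smaller by $2k|\phi|/A_\lambda\sim10^{-11}$.}
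\begin{equation}
 V\supset m_D^2|h_d|^2-(h_dX+{\rm h.c.}),\qquad
 X=\lambda A_\lambda v_uN+\tfrac12\Sigma\,{\rm tr}(yU).
\end{equation}
Eliminating $h_d$ leaves $-|X|^2/m_D^2$. The part quadratic in $N$ is a negligible shift of $m_N^2$. The part quadratic in $U$ favours $|U_{bb}|=1$. The cross term contains $-J\chi$, where
\begin{equation}
 J=\frac{c\,\kappa\,m_b\Sigma}{\sqrt3\,f_a},\qquad
 c=\frac{{\rm Re\,tr}(yU)}{y_b},\qquad
 \kappa=\frac{\mu A_\lambda v_u}{m_D^2\,v\cos\beta}.
 \label{eq:J}
\end{equation}
We have used today's values $m_b=y_bv\cos\beta$, $v=174$~GeV and $\lambda=\sqrt{2/3}\,\mu/f_a$.

The number $c$ depends on the orientation of the condensate relative to $\phi$, and is generically of order unity. The pion fields fluctuate by only $H/2\pi f_\pi\sim2\times10^{-5}$ per e-fold, so $J$ has one sign throughout the observable universe. No operator has been added, and so the solution to the strong CP problem is untouched.

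As an example take $\mu=A_k=1$~TeV, $m_A=3$~TeV, $\tan\beta=10$ and $\lambda_h=0.1$. Neglecting $M_Z$, today's vacuum conditions are
\begin{equation}
 m_u^2=m_A^2\cos^2\beta-\mu^2,\quad m_d^2=m_A^2\sin^2\beta-\mu^2,\quad
 \mu\left(A_\lambda+\tfrac12A_k\right)=\tfrac12m_A^2\sin2\beta .
\end{equation}
They give $A_\lambda=0.39$~TeV, $v_u=2.1$~TeV, $m_D=2.7$~TeV and $\kappa=6.6$.

In ordinary QCD $\Sigma\simeq(0.27\,{\rm GeV})^3$~\cite{flag}, and the scale-independent product $m_b\Sigma$ is about $0.1\,{\rm GeV}^4$. During inflation the light flavours are $u,d,s,b$. One-loop matching multiplies the four-flavour QCD scale by $[(v_u/v)^2m_c/m_b]^{2/25}\simeq1.3$, so we expect the same order of magnitude. We collect this hadronic uncertainty, and the dependence on the Higgs sector, in
\begin{equation}
 K\equiv|c\,\kappa|\,\frac{m_b\Sigma}{0.1\,{\rm GeV}^4}.
\end{equation}
The example has $K\simeq5$ for $|c|\simeq0.7$. Our limits on $A_k$ will involve only $K^{1/5}$.

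We must now compare the bias with the quantum fluctuations. Let $t=0$ at the critical point. Nearby $m_-^2=-\omega^3t$, where
\begin{equation}
 \omega^3=g\dot\sigma=sHm_N^2,\qquad \omega=11.4\,H,\qquad
 j\equiv\frac{|J|}{\omega^3}=0.17\,K\left(\frac{\rm TeV}{A_k}\right)^5 .
 \label{eq:j}
\end{equation}
The field $\chi_I$ stays heavy. With $\tau=\omega t$, $a=e^{Ht}$ and $\psi=a^{3/2}\chi$, the linear equation of motion is\footnote{We drop a term $9H^2/4\omega^2$, which shifts $\tau$ by $0.02$. The Airy solution for an unbiased waterfall is standard~\cite{airy}, and biased quenches have been studied in condensed matter~\cite{bias}.}
\begin{equation}
 \psi''-\frac{\nabla^2\psi}{a^2\omega^2}-\tau\psi=\frac J{\omega^2}\,e^{\xi\tau},
 \qquad \xi=\frac{3H}{2\omega}.
\end{equation}
For the homogeneous part the retarded Green function is $\pi[{\rm Bi}(\tau){\rm Ai}(\tau')-{\rm Ai}(\tau){\rm Bi}(\tau')]$. Since $\int_{-\infty}^{\infty}{\rm Ai}(x)e^{\xi x}dx=e^{\xi^3/3}\simeq1$, the mean field at large $\tau$ is
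\begin{equation}
 |\bar\psi|=\pi j\,\omega\,{\rm Bi}(\tau).
 \label{eq:mean}
\end{equation}

Ignoring the redshift for a moment, the normalized vacuum mode of momentum $\omega q$ is
\begin{equation}
 \psi_q=\sqrt{\frac{\pi}{2\omega}}\left[{\rm Bi}(\tau-q^2)+i\,{\rm Ai}(\tau-q^2)\right].
\end{equation}
The redshift is included by expanding the WKB exponent $2\int d\tau'(\tau'-q^2/a^2)^{1/2}$ to first order in $q^2$. The growing modes then have
\begin{equation}
 |\psi_q|^2\simeq\frac{\pi}{2\omega}\,{\rm Bi}^2(\tau)\,e^{-q^2I},\qquad
 I=\int_0^\tau\frac{d\tau'}{\sqrt{\tau'}}\,e^{-2H\tau'/\omega},
\end{equation}
with relative corrections of order $\tau^{-3/2}$ and $H/\omega$. The Gaussian momentum integral gives $\langle\delta\psi^2\rangle=\frac\pi2\omega^2{\rm Bi}^2(\tau)(4\pi I)^{-3/2}$. The growth factor cancels in the ratio of bias to noise,
\begin{equation}
 \nu\equiv\frac{|\bar\psi|}{\langle\delta\psi^2\rangle^{1/2}}
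 =\sqrt{2\pi}\,(4\pi I)^{3/4}j .
\end{equation}

The linear stage ends when $\chi$ reacts back on the inflaton through $\delta\ddot\sigma=g\chi^2/2$. Since $\chi$ grows at the rate $\omega\sqrt\tau$, we have $\delta\sigma\simeq g\chi^2/8\omega^2\tau$. The shift $g\,\delta\sigma$ reaches $\omega^2\tau$ when $\chi\simeq\sqrt8\,\tau\omega^2/g$. By eq.(\ref{eq:mean}) this happens at $\tau\simeq5$--$6$ for $j$ between $0.05$ and $1$, which is about half an e-fold after the critical point.\footnote{For $j\gg1$ the mean field already exceeds the fluctuations at $\tau=0$.} There $I\simeq3.5$, and so
\begin{equation}
 \nu\simeq40\,j\simeq7K\left(\frac{\rm TeV}{A_k}\right)^5 .
 \label{eq:nu}
\end{equation}

The fraction of space in which $\chi$ has the wrong sign is $\frac12{\rm erfc}(\nu/\sqrt2)$. For $\nu\ge2$ it is below $2.3\%$, far under the percolation threshold~\cite{clo}. The wrong-sign regions are then isolated, and no infinite wall forms. For $\nu\ge17$ the fraction is below $10^{-64}$. The observable universe has a radius of about 700 pivot lengths, and so contains $\frac{4\pi}3(700\,e^{\mathcal N}\omega/H)^3<10^{58}$ correlation volumes for $\mathcal N\le35$. In that case not even one wrong-sign region is expected. Thus the waterfall produces
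\begin{align}
 \mbox{no wall network if}\quad & A_k<1.3\,K^{1/5}\ {\rm TeV},\label{eq:upper}\\
 \mbox{no walls at all if}\quad & A_k<0.8\,K^{1/5}\ {\rm TeV}.
\end{align}
Our example has $\nu\simeq35$ and satisfies both conditions.

We should check that the tadpole does not spoil section~\ref{sec:tilt}. Before the waterfall $\chi=J/m_-^2$, which adds $-J^2/2m_-^2$ to the potential, as in mutated hybrid inflation~\cite{mutated}. Using eq.(\ref{eq:j}), the relative change in the curvature at horizon exit is
\begin{equation}
 \frac{\delta V''}{V''}=\frac{s^2}3\,\frac{g^2H}{\omega^3}\,\frac{j^2}{(1-z_*)^3}
 =8\times10^{-8}j^2 .
\end{equation}
At $n$ e-folds before the critical point, the relative change in the slope is $g^2Hj^2/6\omega^3n^2=8\times10^{-6}j^2/n^2$. For $j<300$ the tilt therefore changes by less than $1\%$, and $\mathcal N$ by at most about one e-fold.\footnote{Pion fluctuations modulate $J$ and hence the time of the waterfall. For $j\sim1$ this gives $\delta\mathcal N\sim(H/\omega\sqrt\tau)(H/2\pi f_\pi)\sim10^{-6}$, well below $\mathcal P_\zeta^{1/2}$. The effect reaches about $1\%$ of the power only near $j=300$.} This condition is $A_k>0.22\,K^{1/5}$~TeV. Together with eqs.(\ref{eq:ma},\ref{eq:upper}), it gives for $K=5$
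\begin{equation}
 0.3\ {\rm TeV}<A_k<1.8\ {\rm TeV},\qquad
 35\,\mu{\rm eV}<m_a<85\,\mu{\rm eV}.
 \label{eq:window}
\end{equation}
The mass range scales as $K^{-1/10}$, so a factor of ten in $K$ moves it by only a quarter. Its lower end is set by the domain walls. Its upper end marks the limit of validity of eq.(\ref{eq:main}), and is not an exclusion.

\subsection{Axion dark matter} \label{sec:dm}

The PQ symmetry is not restored thermally after inflation, since the thermal singlet masses are at most of order $\lambda V_0^{1/4}\ll A_k$. In this subsection we assume that the misalignment angle also survives the singlet oscillations. Reheating ends above the QCD scale, so we may use the standard abundance~\cite{vg,verner}
\begin{equation}
 \Omega_ah^2\simeq0.12\;\theta^2\left[\ln\frac{e}{1-\theta^2/\pi^2}\right]^{7/6}
 \left(\frac{f_a}{10^{12}\,{\rm GeV}}\right)^{7/6}.
\end{equation}
Across the range in eq.(\ref{eq:window}), axions make up all the dark matter for $\theta$ between $2.2$ and $2.8$. Neither a small angle nor entropy dilution is needed.

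The isocurvature perturbation is tied to the tilt. During inflation the phase $\vartheta$ of $\phi$ has radius $\sigma$, so eq.(\ref{eq:slow}) gives
\begin{equation}
 \delta\vartheta=\frac{H}{2\pi\sigma_*}=s\,\mathcal P_\zeta^{1/2}.
\end{equation}
The trilinear term locks $\arg N=-\vartheta/2$ modulo $\pi$, and the bias selects the branch. Hence $|\delta\theta|=\frac32|\delta\vartheta|$. If axions are all of the dark matter,
\begin{equation}
 \frac{\mathcal P_S}{\mathcal P_\zeta}
 =\frac9{16}(1-n_s)^2\left(\frac{d\ln\Omega_a}{d\theta}\right)^2
 \simeq(1\mbox{--}2)\times10^{-3},
\end{equation}
since $d\ln\Omega_a/d\theta$ lies between $1.5$ and $2.0$ for these angles. This is more than an order of magnitude below the present limit of about $0.03$~\cite{iso}.

\section{Final Thoughts} \label{sec:conc}

The failure of the prediction $n_s=1$ belongs to the choice $m_N\sim A_k$, and not to the $\phi$NMSSM itself. For $m_N\ll A_k$ the model gives the observed spectrum with a purely radiative inflaton mass. The amplitude fixes $m_N$, and the tilt fixes $f_a\simeq2.4\sqrt{A_kM_P}$. The tolerance to a supergravity inflaton mass improves by ten orders of magnitude in units of $H^2$. QCD selects the branch of the waterfall, provided that $A_k$ is at the TeV scale or below. The resulting DFSZ axion lies largely in the mass range targeted by dielectric haloscopes~\cite{madmax}, and a measurement of its mass would determine $A_k$.

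We have not re-examined all ten challenges of ref.~\cite{kr}. As there, the cancellation of the cosmological constant and the pattern of soft terms are assumed, and we have shown only that the small $m_N$ is stable. Our treatment of the walls covers the stage at which the sign of $N$ is chosen. The strongly non-linear oscillations that follow~\cite{preheat} could create new defects or disturb the misalignment angle, and settling this requires a lattice calculation. The baryon asymmetry, the superpartner relics and the dark radiation from singlet decays must also be recomputed for the new parameters. The relation between the tilt and the axion scale, eq.(\ref{eq:main}), is established before any of these processes begin, and depends on them only through a logarithm.

\end{document}
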